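\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Strong continuity by subordination]{Strong continuity of composition semigroups: a short proof by subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalmoukis and Moreno determined the semigroups of holomorphic self-maps of the disk whose maximal subspace of strong continuity in $M_\alpha(D^p_s)$ is the little space $m_\alpha(D^p_s)$. This scale includes $BMOA$, the Bloch space, $Q_s$, $BMOA_p$ and the analytic Morrey spaces. We give a short, self-contained proof of their characterization for the whole range of parameters, treating $\alpha=0$ and $\alpha>0$ together. The main step is an application of Littlewood's subordination principle to the Berkson--Porta factor of the generator. It reduces the norm estimates in the problem to pointwise ones.
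\end{abstract}

\maketitle

\section{Introduction}

A semigroup $(\varphi_t)_{t\ge0}$ of holomorphic self-maps of the unit disk $\D$ is the flow of a holomorphic vector field $G$, called its infinitesimal generator. It acts on holomorphic functions by $f\mapsto f\circ\varphi_t$. Berkson and Porta \cite{BP} showed that this action is strongly continuous on the Hardy spaces $H^p$, $1\le p<\infty$. On a non-separable space $X$ strong continuity typically fails, and one studies instead the maximal subspace of strong continuity
\[
[\varphi_t,X]=\Big\{f\in X:\ \lim_{t\to0^+}\|f\circ\varphi_t-f\|_X=0\Big\}.
\]
All semigroups in this paper are non-trivial, that is, $G\not\equiv0$.

The model result is Sarason's theorem \cite{Sar} that $[e^{it}z,BMOA]=VMOA$. Blasco et al.\ \cite{B08,B13} asked which semigroups can replace the rotations, both here and in the analogous statement for the Bloch spaces $\B$ and $\B_0$. Chalmoukis and Daskalogiannis found the answer.

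\begin{lettertheorem}[{\cite[Theorem 1.1]{CD}}]
Each of the equalities $[\varphi_t,BMOA]=VMOA$ and $[\varphi_t,\B]=\B_0$ is equivalent to
\begin{equation}\label{eq:logB}
\lim_{|z|\to1^-}\frac{1-|z|^2}{|G(z)|}\log\frac1{1-|z|^2}=0.
\end{equation}
\end{lettertheorem}

Partial results were obtained for $Q_s$ in \cite{WW}, for $BMOA_p$ in \cite{DG}, and for Morrey spaces in \cite{GMS,SW}. The corresponding problem for mixed norm spaces was solved in \cite{ACR}. Chalmoukis and Moreno \cite{CM} then settled the question on the following scale of spaces.

Write $dA_s=(1-|z|^2)^s\,dA$, where $dA$ is area measure, and $\sigma_a(z)=(a-z)/(1-\bar az)$. For $f$ holomorphic in $\D$ put
\[
N_a(f)=(1-|a|^2)^\alpha\,\|(f\circ\sigma_a)'\|_{L^p(dA_s)},\qquad \rho(f)=\sup_{a\in\D}N_a(f).
\]
The weighted Dirichlet space $D^p_s$ is defined by $N_0(f)<\infty$. The space $M_\alpha(D^p_s)$ is defined by $\rho(f)<\infty$ and normed by $|f(0)|+\rho(f)$. Its closed subspace $m_\alpha(D^p_s)$ consists of the functions with $N_a(f)\to0$ as $|a|\to1$. The admissible range of \cite{CM} can be written as
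\begin{equation}\label{eq:adm}
1<p<\infty,\qquad s\ge0,\qquad 0\le p\alpha<s-p+2.
\end{equation}
For $\alpha=0$ one obtains $Q_s$, $BMOA$ and $\B$ when $p=2$, and $BMOA_p$ when $s=p-1$. The Morrey spaces correspond to $p=2$, $s=1$ and $\alpha>0$. Our purpose is to give a short proof of the main result of \cite{CM}.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CM}}]\label{thm:main}
Let $p,s,\alpha$ satisfy \eqref{eq:adm} and let $(\varphi_t)$ be a semigroup with generator $G$. The following are equivalent.
\begin{itemize}
\item[(i)] $[\varphi_t,M_\alpha(D^p_s)]=m_\alpha(D^p_s)$.
\item[(ii)] $G$ satisfies \eqref{eq:logB} if $\alpha=0$, and $\displaystyle\lim_{|z|\to1^-}\frac{1-|z|^2}{|G(z)|}=0$ if $\alpha>0$.
\end{itemize}
\end{theorem}

Like the proofs in \cite{CD,CM}, ours starts from an observation of \cite{B13}: one has to decide whether $f,Gf'\in M_\alpha(D^p_s)$ forces $f\in m_\alpha(D^p_s)$. From there, \cite{CM} uses the theory of univalent functions in $Q_s$ and its logarithmic variant, boundedness and weak compactness criteria for Volterra operators on $F(p,q,s)$, and two recursive constructions. Non-elliptic semigroups are excluded by a spectral argument involving the Koenigs function. We replace these by three steps.

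First, if the semigroup fixes the origin, then $Q=-z/G$ has non-negative real part. The proof in \cite{CM} uses this to see that a primitive of $Q$ is univalent. We use it directly. By subordination,
\[
\int_\D|Q|^p\,dA_q\lesssim|Q(0)|^p\qquad\text{for } q>p-2,
\]
and the last inequality in \eqref{eq:adm} says exactly that $q=s-p\alpha$ is allowed. The M\"obius invariant form of this bound turns pointwise estimates for $f'$ into estimates for $\rho(f)$ (Lemma~\ref{lem:key}). Sufficiency follows at once.

Second, for a non-elliptic semigroup one explicit function disproves (i). It is the time average along the semigroup of $\log\frac1{1-z}$, or of $(1-z)^{-\alpha}$.

Third, necessity in the elliptic case follows from one gliding hump argument, valid for all $\alpha\ge0$. This is the device used to extract copies of $c_0$ in \cite{Lei,Per}. Related constructions appear in \cite{ACR,CD,CM}.

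Section~\ref{sec:not} lists the classical facts that we use. Section~\ref{sec:comp} contains the preliminaries on composition operators, with proofs. Section~\ref{sec:key} proves the subordination estimate, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. No result of \cite{CD} or \cite{CM} is assumed.

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $p,s,\alpha$ and the semigroup, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\section{Notation and background}\label{sec:not}

Fix $p,s,\alpha$ as in \eqref{eq:adm} and set
\[
X=M_\alpha(D^p_s),\qquad X_0=m_\alpha(D^p_s),\qquad \kappa=s-p+2>p\alpha .
\]
Let $L(z)=\log\frac e{1-|z|}$ if $\alpha=0$, and $L\equiv1$ if $\alpha>0$. In both cases condition (ii) reads
\begin{equation}\label{eq:cond}
\lim_{|z|\to1^-}\frac{(1-|z|)L(z)}{|G(z)|}=0.
\end{equation}

A semigroup satisfies $\varphi_0=\mathrm{id}$, $\varphi_{t+u}=\varphi_t\circ\varphi_u$, and $\varphi_t\to\mathrm{id}$ locally uniformly as $t\to0^+$. The following facts can be found in \cite{BP,BCD}. Each $\varphi_t$ is univalent, and for holomorphic $f$
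\begin{equation}\label{eq:flow}
\partial_t(f\circ\varphi_t)=(Gf')\circ\varphi_t=G\cdot(f\circ\varphi_t)'.
\end{equation}
The generator has the Berkson--Porta form
\[
G(z)=(z-\tau)(\bar\tau z-1)P(z),\qquad \Re P\ge0,
\]
where $\tau\in\overline\D$ is the Denjoy--Wolff point. Since $P\not\equiv0$, it has no zeros. The semigroup is elliptic if $\tau\in\D$, and non-elliptic if $\tau\in\T=\partial\D$. If $\tau=1$, the Julia--Wolff--Carath\'eodory theorem gives, for each $t>0$, a number $\lambda_t\in(0,1]$ such that
\begin{equation}\label{eq:JWC}
\lim_{r\to1^-}\frac{1-\varphi_t(r)}{1-r}=\lim_{r\to1^-}\varphi_t'(r)=\lambda_t .
\end{equation}

Littlewood's subordination principle \cite[Chapter 1]{Dur}, integrated over the radius, states that
\begin{equation}\label{eq:Lit}
\int_\D|g\circ\psi|^p\,dA_q\le\int_\D|g|^p\,dA_q\qquad(q>-1)
\end{equation}
whenever $g$ is holomorphic and $\psi$ is a holomorphic self-map of $\D$ with $\psi(0)=0$.

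We also use F.~Riesz's convergence theorem: if $g_n\to g$ pointwise and $\limsup\|g_n\|_{L^p}\le\|g\|_{L^p}<\infty$, then $g_n\to g$ in $L^p$. This is Fatou's lemma applied to $2^{p-1}(|g_n|^p+|g|^p)-|g_n-g|^p$.

\section{Composition operators on $M_\alpha(D^p_s)$}\label{sec:comp}

A change of variables gives
\begin{equation}\label{eq:kernel}
N_a(f)^p=(1-|a|^2)^{\kappa+p\alpha}\int_\D\frac{|f'(z)|^p}{|1-\bar az|^{2\kappa}}\,dA_s(z).
\end{equation}
Hence, for $f\in D^p_s$, the function $a\mapsto N_a(f)$ is continuous and
\begin{equation}\label{eq:local}
\sup_{|a|\le r}N_a(f)\le C_rN_0(f)\qquad(0\le r<1),
\end{equation}
with $C_r$ independent of $f$. The sub-mean value inequality for $|(f\circ\sigma_a)'|^p$ at the origin gives
\begin{equation}\label{eq:point}
(1-|a|)^{1+\alpha}|f'(a)|\lesssim N_a(f).
\end{equation}
All our test functions come from
\[
K(z)=\int_0^z\frac{d\xi}{(1-\xi)^{1+\alpha}} .
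\]
Its Taylor coefficients are non-negative, so $|K(z)|\le K(|z|)$. Moreover $K(r)\asymp rL(r)(1-r)^{-\alpha}$ on $[0,1)$. Integrating \eqref{eq:point} along a radius, we obtain
\begin{equation}\label{eq:growth}
|F(z)|\lesssim\rho(F)\,\frac{|z|\,L(z)}{(1-|z|)^{\alpha}}\qquad(F\in X,\ F(0)=0).
\end{equation}

The next lemma is a condensed version of the argument in \cite[Section 3]{CM}.

\begin{lemma}\label{lem:comp}
If $\varphi:\D\to\D$ is univalent, then for $f\in X$ and $a\in\D$
\[
N_a(f\circ\varphi)\le\Big(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\Big)^\alpha N_{\varphi(a)}(f).
\]
\end{lemma}

\begin{proof}
Put $\psi=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$ and $g=f\circ\sigma_{\varphi(a)}$. Then $\psi$ is univalent, $\psi(0)=0$, and $f\circ\varphi\circ\sigma_a=g\circ\psi$. Since $\frac{1-|a|^2}{1-|\varphi(a)|^2}\le\frac{1+|\varphi(0)|}{1-|\varphi(0)|}$ by the Schwarz--Pick lemma, it suffices to show that $N_0(g\circ\psi)\le N_0(g)$.

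We have $|\psi(z)|\le|z|$ and $(1-|z|^2)|\psi'|\le1-|\psi|^2$. For $p\ge2$ these inequalities and $\kappa>0$ give
\[
|\psi'|^p(1-|z|^2)^s\le|\psi'|^2(1-|\psi|^2)^s .
\]
For $p<2$, the inequality $x^p\le\frac p2x^2+1-\frac p2$ and $s\ge0$ give
\[
|\psi'|^p(1-|z|^2)^s\le\tfrac p2|\psi'|^2(1-|\psi|^2)^s+(1-\tfrac p2)(1-|z|^2)^s .
\]
Multiply by $|g'\circ\psi|^p$ and integrate. Use the change of variables $w=\psi(z)$ in the terms containing $|\psi'|^2$, and \eqref{eq:Lit} in the remaining one.
\end{proof}

In particular,
\begin{equation}\label{eq:unif}
N_a(f\circ\varphi_t)\lesssim N_{\varphi_t(a)}(f)\le\rho(f)\qquad(0\le t\le1).
\end{equation}
Define
\[
E=\{f\in X:\ Gf'\in X\},\qquad A_tf(z)=\frac1t\int_0^tf(\varphi_u(z))\,du\quad(0<t\le1).
\]
Part (a) below is the argument of \cite[Theorem 1]{B13}.

\begin{lemma}\label{lem:reduce}
For every semigroup the following hold.
\begin{itemize}
\item[(a)] $A_tX\subset E\subset[\varphi_t,X]\subset\overline E$, where the closure is taken in $X$.
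\item[(b)] $X_0\subset[\varphi_t,X]$.
\end{itemize}
Consequently, $[\varphi_t,X]=X_0$ if and only if $E\subset X_0$.
\end{lemma}

\begin{proof}
We only need to estimate $\rho$, since the values at the origin converge in each case.

(a) Let $f\in X$. Minkowski's inequality and \eqref{eq:unif} give $\rho(A_tf)\lesssim\rho(f)$. By \eqref{eq:flow},
\[
G\cdot(A_tf)'=\frac{f\circ\varphi_t-f}{t}=A_t(Gf').
\]
The first equality shows that $A_tf\in E$. The second shows that $\rho(f\circ\varphi_t-f)\lesssim t\rho(Gf')\to0$ for $f\in E$. Finally, if $f\in[\varphi_t,X]$, then $\rho(A_tf-f)\le\sup_{u\le t}\rho(f\circ\varphi_u-f)\to0$, so $f\in\overline E$.

(b) Let $f\in X_0$ and $0<r<1$. Lemma~\ref{lem:comp} and the continuity of $a\mapsto N_a(f)$ give $\limsup_{t\to0^+}N_0(f\circ\varphi_t)\le N_0(f)$. By Riesz's theorem $N_0(f\circ\varphi_t-f)\to0$. By \eqref{eq:local}, $N_a(f\circ\varphi_t-f)\to0$ uniformly for $|a|\le r$.

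For small $t$, Rouch\'e's theorem gives $\varphi_t(r\D)\supset r^2\D$. Since $\varphi_t$ is univalent, $|\varphi_t(a)|\ge r^2$ whenever $|a|\ge r$. Thus \eqref{eq:unif} yields
\[
\limsup_{t\to0^+}\rho(f\circ\varphi_t-f)\lesssim\sup_{|a|\ge r^2}N_a(f),
\]
and we let $r\to1$.

The last assertion follows from (a) and (b) because $X_0$ is closed.
\end{proof}

\section{Functions with non-negative real part}\label{sec:key}

Let $Q$ be holomorphic with $\Re Q\ge0$. Then
\[
Q=\frac{Q(0)+\overline{Q(0)}\,\psi}{1-\psi}
\]
for a holomorphic self-map $\psi$ of $\D$ with $\psi(0)=0$. Indeed, take $\psi=(Q-Q(0))/(Q+\overline{Q(0)})$, or $\psi=0$ if $Q$ is constant. So $|Q|\le2|Q(0)|/|1-\psi|$, and in particular
\begin{equation}\label{eq:Harnack}
(1-|z|)|Q(z)|\le2|Q(0)|.
\end{equation}
If $q>p-2$, then $q>-1$ and $\int_\D|1-z|^{-p}\,dA_q<\infty$. Hence \eqref{eq:Lit} gives $\int_\D|Q|^p\,dA_q\le C_{p,q}|Q(0)|^p$. Applying this to $Q\circ\sigma_b$ and changing variables, we get
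\begin{equation}\label{eq:sub}
\int_\D|Q|^p\,|\sigma_b'|^{q+2}\,dA_q\le C_{p,q}\,|Q(b)|^p\qquad(b\in\D,\ q>p-2).
\end{equation}

The following lemma is the heart of the proof. It is a converse to \eqref{eq:point} for majorants built from $Q$.

\begin{lemma}\label{lem:key}
Let $Q$ be holomorphic with $\Re Q\ge0$, let $\Lambda$ be either $1$ or $L$, and put
\[
U(z)=(1-|z|)\Lambda(z)|Q(z)|,\qquad W(z)=\frac{U(z)}{(1-|z|)^{1+\alpha}} .
\]
Then $W\in L^p(dA_s)$. Every holomorphic $f$ with $|f'|\le W$ satisfies $\rho(f)\lesssim\sup_\D U$, and belongs to $X_0$ if $U(z)\to0$ as $|z|\to1$.
\end{lemma}

\begin{proof}
Fix $\e>0$ so small that $q=s-p\alpha-p\e>p-2$. For $\zeta\in\T$ and $0<d\le1$ let
\[
b=(1-d)\zeta,\qquad S_d=\{z\in\D:\ |\zeta-z|\le2d\}.
\]
For $z\in S_d$ we have $|1-\bar bz|\le3d$, so $|\sigma_b'(z)|\ge1/(9d)$. We also have $1-|z|\le2d$, so $\Lambda(z)\lesssim\Lambda(b)\big(d/(1-|z|)\big)^\e$. Therefore, by \eqref{eq:sub},
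\begin{equation}\label{eq:box}
\begin{split}
\int_{S_d}W^p\,dA_s&\lesssim\Lambda(b)^pd^{p\e}\int_{S_d}|Q|^p\,dA_q\\
&\lesssim\Lambda(b)^pd^{p\e+q+2}|Q(b)|^p=d^{\kappa-p\alpha}U(b)^p .
\end{split}
\end{equation}
Since $S_1=\D$, this proves that $W\in L^p(dA_s)$.

The rest is the usual dyadic summation for Carleson measures. Write $a=(1-\delta)\zeta$ with $\zeta\in\T$ and $0<\delta\le1$. For $k\ge0$ let $d_k=\min(2^k\delta,1)$ and $b_k=(1-d_k)\zeta$. Given $z\in\D$, let $k$ be the least index with $z\in S_{d_k}$. Then $|1-\bar az|\ge2^{k-1}\delta$. This is clear for $k=0$, and for $k\ge1$ we have $|1-\bar az|\ge|\zeta-z|-\delta>2^k\delta-\delta$. So \eqref{eq:kernel}, \eqref{eq:box} and $\kappa>p\alpha$ give
\[
N_a(f)^p\lesssim\sum_{k\ge0}\frac{\delta^{\kappa+p\alpha}}{(2^k\delta)^{2\kappa}}\,(2^k\delta)^{\kappa-p\alpha}\,U(b_k)^p=\sum_{k\ge0}2^{-k(\kappa+p\alpha)}\,U(b_k)^p .
\]
Thus $\rho(f)\lesssim\sup U$. For each fixed $k$ we have $|b_k|\to1$ as $|a|\to1$, so the last assertion follows by dominated convergence.
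\end{proof}

\begin{corollary}\label{cor:test}
$K\in X$, and every holomorphic function with bounded derivative belongs to $X_0$.
\end{corollary}

\begin{proof}
Apply the lemma with $\Lambda=1$, taking $Q(z)=1/(1-z)$ in the first case and $Q$ constant in the second.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

By Lemma~\ref{lem:reduce}, we must show that $E\subset X_0$ if and only if \eqref{eq:cond} holds.

Conjugating the semigroup by an automorphism $\sigma$ of $\D$ replaces $G$ by $(G\circ\sigma)/\sigma'$, which does not affect \eqref{eq:cond}. By Lemma~\ref{lem:comp}, the map $f\mapsto f\circ\sigma$ is a bijection of $X$ and of $X_0$, and it carries $E$ onto the corresponding space for the new semigroup. We may therefore assume that $\tau=1$ or $\tau=0$.

\subsection{Non-elliptic semigroups}

Let $\tau=1$. We show that both statements are false.

By \eqref{eq:Harnack}, $|G(r)|=(1-r)^2|P(r)|\le2|P(0)|(1-r)$, so \eqref{eq:cond} fails.

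The function $f=A_1K$ lies in $E$, by Corollary~\ref{cor:test} and Lemma~\ref{lem:reduce}. For $0<r<1$,
\[
(1-r)^{1+\alpha}f'(r)=\int_0^1\Big(\frac{1-r}{1-\varphi_t(r)}\Big)^{1+\alpha}\varphi_t'(r)\,dt .
\]
The integrand equals $(1-r)^{1+\alpha}(K\circ\varphi_t)'(r)$, so it is uniformly bounded by \eqref{eq:point} and \eqref{eq:unif}. By \eqref{eq:JWC} it tends to $\lambda_t^{-\alpha}\ge1$ as $r\to1$. Hence the integral has a limit that is at least $1$, and \eqref{eq:point} shows that $f\notin X_0$.

\subsection{Elliptic semigroups: sufficiency}

Let $\tau=0$. Then $G(z)=-z/Q(z)$, where $Q=1/P$ has non-negative real part. Condition \eqref{eq:cond} says that
\[
U(z):=(1-|z|)L(z)|Q(z)|\longrightarrow0\qquad(|z|\to1).
\]
Let $W(z)=U(z)(1-|z|)^{-1-\alpha}$. If $f$ is holomorphic and $F=Gf'\in X$, then $F(0)=0$, and \eqref{eq:growth} gives
\begin{equation}\label{eq:dom}
|f'(z)|=\Big|\frac{F(z)}z\Big|\,|Q(z)|\lesssim\rho(F)\,W(z).
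\end{equation}
So if $U\to0$, Lemma~\ref{lem:key} with $\Lambda=L$ yields $E\subset X_0$.

\subsection{Elliptic semigroups: necessity}

We keep this notation. Suppose that $E\subset X_0$, but that $U(w_n)\ge c>0$ for some sequence $(w_n)_{n\ge0}$ with $|w_n|\to1$. Since $K(r)\to\infty$ as $r\to1$, we may pass to a subsequence such that
\[
w_n\to\zeta\in\T,\qquad |w_n|\ge\tfrac12,\qquad K(|w_n|^2)\ge2K(|w_{n-1}|).
\]
Write $K_w(z)=K(\bar wz)$, and for $n\ge1$ define
\[
F_n=K_{w_n}-K_{w_{n-1}},\qquad f_n(z)=\int_0^z\frac{F_n(\xi)}{G(\xi)}\,d\xi .
\]
As $F_n(0)=0$, the function $f_n$ is holomorphic and $Gf_n'=F_n$. These functions have three properties.

\smallskip
\noindent(1) \emph{$F_n,f_n\in X_0$ for every $n$.} The derivative $F_n'$ is bounded, so $F_n\in X_0$. For the same reason $|f_n'|\le c_n|Q|$ for some constant $c_n$. Lemma~\ref{lem:key} with $\Lambda=1$, together with \eqref{eq:Harnack}, gives $f_n\in X$. Thus $f_n\in E\subset X_0$.

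\smallskip
\noindent(2) \emph{$\sup_n\rho(F_n)<\infty$ and $\inf_n\rho(f_n)>0$.} Lemma~\ref{lem:comp} with $\varphi(z)=\bar w_nz$ gives $\rho(K_{w_n})\le\rho(K)$, so $\rho(F_n)\le2\rho(K)$. Next,
\[
|F_n(w_n)|\ge K(|w_n|^2)-K(|w_{n-1}|)\ge\tfrac12K(|w_n|^2)\asymp\frac{L(w_n)}{(1-|w_n|)^\alpha}.
\]
By \eqref{eq:point}, $\rho(f_n)\gtrsim(1-|w_n|)^{1+\alpha}|F_n(w_n)|\,|Q(w_n)|\gtrsim U(w_n)\ge c$.

\smallskip
\noindent(3) \emph{$N_0(F_n)\to0$ and $N_0(f_n)\to0$.} We have $K_{w_n}'\to K_\zeta'$ pointwise, and $N_0(K_{w_n})\le N_0(K)=N_0(K_\zeta)$ by Lemma~\ref{lem:comp}. Riesz's theorem gives $N_0(K_{w_n}-K_\zeta)\to0$, hence $N_0(F_n)\to0$. Also $f_n'=F_n/G\to0$ pointwise on $\D\setminus\{0\}$. By \eqref{eq:dom} and (2), $|f_n'|\lesssim W$, and $W\in L^p(dA_s)$ by Lemma~\ref{lem:key}. Dominated convergence gives $N_0(f_n)\to0$.

\smallskip
Divide both $f_n$ and $F_n$ by $\rho(f_n)$ and keep the same names. Now $\rho(f_n)=1$, we still have $Gf_n'=F_n$, and (1)--(3) persist because of the lower bound in (2). Put
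\[
u_n(a)=N_a(f_n)+N_a(F_n).
\]
By (2), the functions $u_n$ are bounded by a common constant $M$. By (1), each of them tends to $0$ as $|a|\to1$. By (3) and \eqref{eq:local}, $u_n\to0$ uniformly on compact subsets of $\D$.

Set $r_0=0$. Given $r_{k-1}$, choose $n_k$ such that $u_{n_k}\le4^{-k}$ for $|a|\le r_{k-1}$. Then choose $r_k\in(\frac{1+r_{k-1}}2,1)$ such that $u_{n_k}\le4^{-k}$ for $|a|\ge r_k$. The annuli $R_k=\{r_{k-1}<|a|<r_k\}$, $k\ge1$, are disjoint, and $u_{n_k}\le4^{-k}$ outside $R_k$. Hence
\[
\sum_{k\ge1}u_{n_k}(a)\le M+\tfrac13\qquad(a\in\D).
\]
Taking $a=0$, and recalling that all the terms vanish at the origin, we see that
\[
f=\sum_{k\ge1}f_{n_k},\qquad F=\sum_{k\ge1}F_{n_k}
\]
converge in $D^p_s$. They therefore converge locally uniformly and in each seminorm $N_a$. So $f,F\in X$ and $Gf'=F$, that is, $f\in E$.

Since $\rho(f_{n_k})=1$, there is a point $a_k$ with $N_{a_k}(f_{n_k})\ge\frac23$, and necessarily $a_k\in R_k$. Then $|a_k|\to1$ and
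\[
N_{a_k}(f)\ge\frac23-\sum_{j\ne k}4^{-j}\ge\frac13 .
\]
Thus $f\in E\setminus X_0$, a contradiction. This proves Theorem~\ref{thm:main}. \qed

\medskip
We close with two complements that were not needed in the proof.

\begin{remark}
$X_0$ is the closure of the polynomials in $X$. Indeed, it is closed and contains them. By Lemma~\ref{lem:reduce}(b) for $\varphi_t(z)=e^{-t}z$, each $f\in X_0$ is the limit of its dilations. These are limits of their Taylor polynomials, because $\rho(g)\lesssim\sup_\D|g'|$ by Lemma~\ref{lem:key}.
\end{remark}

\begin{remark}
The remaining assertion of \cite[Theorem 1.2]{CM}, that $[\varphi_t,X]\ne X$, follows by testing on $K_\zeta$ as in \cite{GMS}. Take $t_n\to0^+$ with $\varphi_{t_n}\ne\mathrm{id}$. By Fatou's theorem and the boundary uniqueness theorem for $H^\infty$, there is $\zeta\in\T$ at which every $\varphi_{t_n}$ has a radial limit different from $\zeta$. Since $\varphi_{t_n}$ has finite Dirichlet integral, $(1-r)\varphi_{t_n}'(r\zeta)\to0$ as $r\to1$. Hence
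\[
\lim_{r\to1^-}(1-r)^{1+\alpha}\,|(K_\zeta\circ\varphi_{t_n}-K_\zeta)'(r\zeta)|=1
\]
for each $n$, and \eqref{eq:point} gives $K_\zeta\in X\setminus[\varphi_t,X]$.
\end{remark}

\end{document}
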